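\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mo}{\bar1}
\newcommand{\mt}{\bar2}
\newcommand{\ul}{\underline}

\begin{document}
\title{The orientable genus of complete tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
White conjectured in 1969 that the complete tripartite graph $K_{l,m,n}$,
where $l\ge m\ge n\ge1$, has orientable genus
$\lceil (l-2)(m+n-2)/4\rceil$. We prove the conjecture in full. Diamond
sums reduce the problem to graphs whose two largest parts have nearly the
same size. We embed those graphs by starting from a sequence of
permutations, taking diamond sums of the resulting embedding with itself,
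and repairing at most two faces. The theorem also gives the genus of the
join of an edgeless graph of order $l$ with any bipartite graph whose parts
have size at most $l$.
\end{abstract}

\section{Main results}\label{sec:main}

Every surface below is closed and orientable. We write $S_h$ for the
surface of genus $h$, and $g(G)$ for the least $h$ such that the graph $G$
embeds in $S_h$. Put
$$f(l,N)=\left\lceil\frac{(l-2)(N-2)}{4}\right\rceil .$$
Ringel \cite{Ri65} proved that $g(K_{l,N})=f(l,N)$ for $l,N\ge2$. Since
$K_{l,m,n}$ contains $K_{l,m+n}$, we have a lower bound for complete
tripartite graphs.

\begin{obs}\label{obs:lower}
If $l\ge m\ge n\ge1$ then $g(K_{l,m,n})\ge f(l,m+n)$.
\end{obs}

White \cite{WhT,Wh69} conjectured that the $mn$ edges between the two
smaller parts never cost an extra handle. We show that this is so.

\begin{thm}\label{thm:main}
For all integers $l\ge m\ge n\ge1$,
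$$g(K_{l,m,n})=\left\lceil\frac{(l-2)(m+n-2)}{4}\right\rceil .$$
\end{thm}

There are two immediate consequences. In the first, $\overline{K_l}+G$ is
the graph obtained from $G$ by adding $l$ independent vertices, each
adjacent to all of $V(G)$.

\begin{corollary}\label{cor:join}
Let $l\ge2$, and let $G$ be an $N$-vertex bipartite graph whose two parts
are nonempty and have size at most $l$. Then $g(\overline{K_l}+G)=f(l,N)$.
\end{corollary}

\begin{corollary}\label{cor:outer}
For $l\ge m\ge1$, the least genus of an embedding of $K_{l,m}$ in which one
face is incident with every vertex is $\lceil(l-2)(m-1)/4\rceil$.
\end{corollary}

Earlier work is described in Section~\ref{sec:back}, and our terminology is
set up in Section~\ref{sec:prelim}. The induction steps are in
Section~\ref{sec:diamond} and the starting embeddings are in
Section~\ref{sec:rows}. They are combined in Section~\ref{sec:proof}.
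Section~\ref{sec:concl} has two closing remarks, and an appendix lists
three small embeddings.

\section{Background}\label{sec:back}

White \cite{Wh69} verified his formula for $K_{kn,n,n}$, and Ringel and
Youngs \cite{RY} found triangular embeddings of $K_{n,n,n}$. More families
were treated by Stahl and White \cite{SW}, by Craft \cite{Cr}, and by
Kawarabayashi, Stephens and Zha \cite{KSZ}. The known cases include those
where $m=n$ and those where all three parts are even; see \cite{Ku} for an
account. The most recent published progress that we know of is the
following.

\begin{thm}[Kurauskas \cite{Ku} for even $m$; Lv and Chen \cite{LC} for odd
$m$]\label{thm:mm1}
For every $m\ge1$ we have $g(K_{m,m,1})=\lceil(m-1)(m-2)/4\rceil$.
\end{thm}

We use Theorem~\ref{thm:mm1} only for $m=5$ and $m=6$. The only other genus
result that we assume is Ringel's formula.

Ellingham, Stephens and Zha \cite{ESZ} settled the nonorientable problem.
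They also announced a proof of White's formula for a large family of
triples. Kurauskas \cite{Ku} reported ten years later that this proof had
not appeared, and the conjecture is still listed as open in \cite{PM}. Our
constructions that use translations alone are close to the voltage graphs
of \cite{SW} and the transition graphs of \cite{ESZ}, and they are likely
to overlap with the announced work. The main new constructions are those of
Subsection~\ref{ss:odd}, which have no cyclic symmetry.

Our basic tool is the diamond sum. It originates with Bouchet \cite{Bo} and
was applied to tripartite graphs in \cite{KSZ,ESZ}. We took our plan from
Liu, Lawrencenko, Chen, Ellingham, Hartsfield, Yang, Ye and Zha
\cite{LLC}. They enlarge an embedding of a complete graph by successive
diamond sums with a complete bipartite graph and one fixed small graph, and
they keep track of an exceptional face as they do so. Lemma~\ref{lem:plus4}
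is the tripartite counterpart of their induction step. There is also a new
difficulty: rounding errors add up under diamond sums, and they may amount
to a whole handle. Lemma~\ref{lem:split} and Proposition~\ref{prop:up} place
the sums so that the errors cancel.

We describe an embedding of a join by an embedding of a smaller graph whose
faces pass through all vertices, as Ellingham and Stephens \cite{ES} do. The
local repairs in Subsection~\ref{ss:odd} are in the spirit of the additional
adjacency arguments for the Map Color Theorem \cite{Ri74}.

\section{Preliminaries}\label{sec:prelim}

The parts of $K_{l,m,n}$ are $L$, $M$ and $X$, of sizes $l$, $m$ and $n$,
and we always write $N=m+n$. The triple $(l,m,n)$ is \emph{good} if
$g(K_{l,m,n})=f(l,N)$. With $N$ understood, the rounding error is
$$\delta(l)=4f(l,N)-(l-2)(N-2)\in\{0,1,2,3\}.$$

\subsection{Schemes}

A \emph{map} is a multigraph together with a rotation system \cite{GT}.
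Equivalently, it is a set of oriented polygons, the faces, whose sides are
glued in oppositely directed pairs. The vertices of our maps carry labels,
and two vertices may have the same label. Reading the labels at the corners
of a face gives a cyclic \emph{word}.

An \emph{$(l,e,c)$-scheme} for $K_{m,n}$ is a map, labeled by $M\cup X$,
with the following properties.
\begin{itemize}
\item There are $l$ faces, and the word of each face contains every label.
\item The words have total length $lN+e$, and there are $N+c$ vertices.
\item For all $a\in M$ and $x\in X$, some edge has ends labeled $a$ and $x$.
\end{itemize}

\begin{lemma}\label{lem:scheme}
If $K_{m,n}$ has an $(l,e,c)$-scheme with $e+2c\le3$, then $(l,m,n)$ is
good and $\delta(l)=e+2c$.
\end{lemma}

\begin{proof}
Since $c\le1$, some label belongs to a single vertex. That vertex is on
every face, so the map is connected. It has $(lN+e)/2$ edges, so by Euler's
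formula its genus $h$ satisfies $4h=(l-2)(N-2)+e-2c$. Put a vertex of $L$ in
each face and join it to one corner of each label. If $c=1$, join the two
vertices with the same label by an edge along a new handle, and contract
that edge. The resulting graph contains $K_{l,m,n}$ and lies in $S_{h+c}$,
where $4(h+c)=(l-2)(N-2)+e+2c$. Hence $h+c=f(l,N)$.
\end{proof}

\subsection{Operations on maps}

We use three standard changes to a rotation system. Here $P$ and $Q$ stand
for strings of labels.

To \emph{join} two corners is to insert a new edge with one end in each.
Joining corners $a$ and $b$ turns two faces $(aP)$ and $(bQ)$ into the one
face $(aPa\,bQb)$. It turns one face $(aPbQ)$ into the two faces $(aPb)$ and
$(bQa)$.

To \emph{identify} two distinct vertices labeled $u$ at given corners is to
open their rotations at those corners and concatenate them. This turns two
faces $(uP)$ and $(uQ)$ into $(uPuQ)$. It turns one face $(uPuQ)$ into
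$(uP)$ and $(uQ)$.

Suppose two edges both have ends labeled $a$ and $b$, where $a\ne b$. To
\emph{switch} them is to cut both open and glue the side $ab$ of each to the
side $ba$ of the other. No word changes. If the two ends labeled $a$ were
distinct vertices then they become one vertex, and the same holds for $b$.

We also need one simple map. Let $C$ be an even cycle whose edges form the
perfect matchings $E_0$ and $E_1$. Take four disks $D_0,\dots,D_3$, each
bounded by a copy of $C$. Glue $D_0$ to $D_1$ and $D_2$ to $D_3$ along
$E_0$, and glue $D_1$ to $D_2$ and $D_3$ to $D_0$ along $E_1$. Orienting the
disks alternately gives a map, the \emph{book} on $C$. Each vertex of $C$
becomes one vertex of degree $4$. With a vertex added in each disk, this is
Ringel's embedding of $K_{4,|V(C)|}$.

\subsection{The diamond sum}

Let $v$ and $v'$ be vertices of equal degree in two embedded simple graphs.
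Around each, choose a thin closed disk that contains the vertex and its
edges, has its neighbors on the boundary, and meets nothing else of the
graph. Discard the interiors of the two disks and glue the boundaries,
matching the neighbors of $v$ with those of $v'$ in cyclic order, in either
direction. The result is a \emph{diamond sum} at $v$ and $v'$. Its surface
is orientable, and the genera add. The face at each corner of $v$ merges
with the face at the matching corner of $v'$.

\begin{lemma}[see \cite{KSZ}]\label{lem:plain}
Suppose that $(l,m,n)$ is good, $p\ge2$ and $\delta(l)+\delta(p)\le3$. Then
$(l+p-2,m,n)$ is good. In particular, if $\delta(l)=0$ then $(l',m,n)$ is
good for all $l'\ge l$.
\end{lemma}

\begin{proof}
Take a diamond sum of minimum genus embeddings of $K_{l,m,n}$ and $K_{p,N}$,
at a vertex of $L$ and a vertex in the part of size $p$. This embeds
$K_{l+p-2,m,n}$ with genus
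$\bigl((l+p-4)(N-2)+\delta(l)+\delta(p)\bigr)/4$.
\end{proof}

\section{Embeddings from diamond sums}\label{sec:diamond}

Lemma~\ref{lem:plain} loses a handle when the two rounding errors total $4$
or more. Our first remedy is a diamond sum with $K_{3,t}$, taken at a vertex
that is placed in a face and joined to only $t$ of its corners. We state it
in terms of schemes.

\begin{lemma}\label{lem:split}
Let $F$ be a face of an $(l,e,c)$-scheme. Choose $t$ corners of $F$, where
$t\equiv2\pmod4$, and number the $t$ boundary segments between them in
order. Suppose that each label occurs at a chosen corner, or occurs both in
an even segment and in an odd segment. Then adding edges gives an
$(l+1,e+t-N,c)$-scheme.
\end{lemma}

\begin{proof}
Let segment $i$ run from corner $i$ to corner $i+1$, for $i\in\mZ_t$. Join
corner $i$ to corner $i+t/2$ for $0\le i<t/2$. A face that traverses segment
$i$ now continues along a new edge and then along segment $i+1+t/2$. As
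$\gcd(1+t/2,\,t)=2$, the face $F$ is replaced by two faces. One uses the
even segments and the other uses the odd segments, so each contains every
label. The total length of the words grows by $t$.
\end{proof}

Call an $(l,e,c)$-scheme \emph{ready} if $e\equiv N-2\pmod4$ and it has a
face $F$ such that
\begin{itemize}
\item all other faces have length $N$, and no label occurs more than twice
in $F$;
\item between the two occurrences of each repeated label of $F$ there is an
odd number of unrepeated labels.
\end{itemize}
The number $N-e$ of unrepeated labels is even, so it does not matter which
way around $F$ we count. Choosing the corners with unrepeated labels in
Lemma~\ref{lem:split} gives the following.

\begin{corollary}\label{cor:ready}
If $K_{m,n}$ has a ready $(l,e,c)$-scheme, then it has an
$(l+1,0,c)$-scheme.
\end{corollary}

The second remedy cancels a duplicated vertex in one summand against a
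duplicated vertex in the other.

\begin{prop}\label{prop:up}
Suppose that $K_{m,n}$ has an $(l,0,c)$-scheme, where either $c=0$, or $c=1$
and $N$ is odd. Then $(l',m,n)$ is good for all $l'\ge l$. If $c=1$ there is
also an $(l+2,0,0)$-scheme that retains all but one of the original words.
\end{prop}

\begin{proof}
For $c=0$ apply Lemmas~\ref{lem:scheme} and~\ref{lem:plain}. Let $c=1$, so
that $(l,m,n)$ is good and $\delta(l)=2$. Let $u'$ and $u''$ be the two
vertices with a common label $u$.

We first add two faces. Let $F$ be a face at $u'$, and let $w$ be a neighbor
of $u''$. No word repeats a label, so $w$ is not labeled $u$ and therefore
lies on the boundary cycle of $F$. Suppress $w$ in a copy of that cycle to
get an even cycle $C$. Form the book on $C$, with $E_0$ containing the edge
from which $w$ was suppressed. Restore $w$ on that edge between $D_0$ and
$D_1$. Between $D_2$ and $D_3$, subdivide the edge of $E_0$ at $u'$ by a new
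vertex $w'$ with the same label as $w$.

Now discard $F$ and $D_0$ and glue the two maps along their common boundary
cycle. This amounts to a diamond sum at vertices placed in $F$ and $D_0$,
and it gives an $(l+2,0,2)$-scheme. Switching the edges $u'w'$ and $u''w$
merges $u'$ with $u''$ and $w'$ with $w$. We obtain an $(l+2,0,0)$-scheme,
which deals with all $l'\ge l+2$.

It remains to treat $l'=l+1$. If $N\equiv1\pmod4$ then $\delta(3)=1$, and
Lemma~\ref{lem:plain} applies. Let $N\equiv3\pmod4$. In the original scheme
take a face $(uP)$ at $u'$ and a face $(uQr)$ at $u''$, where $r$ is a single
label. Identifying $u'$ with $u''$ gives the face $(uPuQr)$. Joining the
second $u$ to the final $r$ splits it into $(uQr)$ and $(uruP)$, so we have
an $(l,2,0)$-scheme. In $(uruP)$, choose the displayed corner $r$ and the
$N-2$ corners of $P$ not labeled $r$. The two occurrences of $u$ are in
consecutive segments. Lemma~\ref{lem:split} with $t=N-1$ gives an
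$(l+1,1,0)$-scheme, and Lemma~\ref{lem:scheme} applies.
\end{proof}

For $n\le2$ we also use induction on $m$. In this range, call an embedding
of $K_{l,m,n}$ \emph{anchored} if there is an edge $uv$, with $u\in M$ and
$v\in L$, such that $uvx$ bounds a triangular face for each $x\in X$. When
$n=1$, any embedding can be made anchored: delete the vertex of $X$ and
redraw it in the resulting face, starting with a triangle on a boundary
edge.

\begin{lemma}\label{lem:plus4}
Let $n\le2$ and $l,m\ge2$. If $K_{l,m,n}$ has an anchored embedding of genus
$f(l,N)$, then $K_{l+4,m+4,n}$ has an anchored embedding of genus
$f(l+4,N+4)$.
\end{lemma}

\begin{proof}
We need an embedding $\Gamma$ of $K_{6,6}$ in $S_{n+4}$ with $n$
\emph{large} faces, each incident with all twelve vertices, and with two
disjoint edges that lie on every large face. For $n=1$, delete the apex from
an embedding of $K_{6,6,1}$ given by Theorem~\ref{thm:mm1}. The edges on the
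resulting face cover all vertices, so two of them are disjoint. For $n=2$,
see Appendix~\ref{ss:66}. Let $u'v'$ be one of the two edges.

Let the given embedding be anchored at $uv$. Delete the edges from $X$ to
$u$ and $v$. Take a diamond sum at $v$ with an embedding of $K_{6,m}$ in
$S_{m-2}$, replacing $v$ by five vertices adjacent to all of $M$. Call the
result $\Phi_1$. Around $u$, the five new vertices form one run and the
$l-1$ old neighbors form another. The two corners between the runs open into
the regions that lay on the two sides of $uv$.

Similarly, take a diamond sum of $\Gamma$ at $v'$ with an embedding of
$K_{l,6}$ in $S_{l-2}$, replacing $v'$ by $l-1$ vertices. This gives an
embedding $\Phi_2$ of $K_{l+4,6}$. Around $u'$, five vertices of $\Gamma$
form one run and the $l-1$ new vertices form another. The two corners
between the runs open into the faces of $\Gamma$ on the two sides of $u'v'$.

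Take the diamond sum of $\Phi_1$ and $\Phi_2$ at $u$ and $u'$, matching the
two runs of five. If $n=1$, choose the direction so that the side of the
triangle is matched with the side of the large face. The graph obtained is
$K_{l+4,m+4,n}$, except for the edges from $X$ to the ten remaining vertices
of $\Gamma$. For each $x\in X$, the former triangle $uvx$ now opens into a
large face of its own, so the missing edges at $x$ can be drawn there. We
may draw them so that the second common edge of the large faces is an
anchor. The genus has grown by
$$(m-2)+(l-2)+(n+4)=l+N=f(l+4,N+4)-f(l,N).\qedhere$$
\end{proof}

\section{Embeddings from sequences of permutations}\label{sec:rows}

We now construct schemes with $m$ faces. Throughout this section $M=\mZ_m$
and $j=m-n$. We start with a map that has $m$ labels outside $M$, and we
remove $j$ of them.

\subsection{Rows and gaps}

Let $\pi_0,\dots,\pi_{m-1}$ be a cyclic sequence of permutations of $\mZ_m$,
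called \emph{rows}. Between $\pi_t$ and $\pi_{t+1}$ is a \emph{gap}, to
which we give a new label $x_t$. For each $i\in\mZ_m$, \emph{face $i$} is a
polygon with word
$$(\pi_0(i),\,x_0,\,\pi_1(i),\,x_1,\,\dots,\,\pi_{m-1}(i),\,x_{m-1}).$$
For each $a\in\mZ_m$ and each $t$ there is exactly one side $ax_t$ and
exactly one side $x_ta$. Glue these together.

In the resulting map each $a\in\mZ_m$ labels a single vertex, with rotation
$x_0,x_1,\dots,x_{m-1}$. The vertices labeled $x_t$ correspond to the cycles
of $\pi_t^{-1}\pi_{t+1}$, and each cycle lists the faces around its vertex.
Thus exchanging the two rows, or composing both on the left with the same
permutation, does not affect which faces share a vertex of the gap. If the
values $\pi_t(i)$ are distinct for a given $i$, then face $i$ contains every
label once.

A gap is \emph{long} if it has one vertex, and \emph{short} if all its
vertices have degree at most $2$. We remove a short gap by suppressing its
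vertices of degree $2$ and deleting those of degree $1$. In the words,
$a\,x_t\,b$ becomes $a\,b$ if $a\ne b$, and $a\,x_t\,a$ becomes $a$.

Write $T_d$ for the translation $i\mapsto i+d$. The gap from $T_d$ to
$T_{d+s}$ has \emph{step} $s$, and it has $\gcd(s,m)$ vertices. Two long
gaps of opposite steps have opposite rotations. They can therefore be
removed together by a diamond sum of the map with itself, in which the
common boundary of the two disks is kept as a cycle of edges. One such sum
splits every vertex of $M$, but suitably interlaced sums repair each other.

\begin{lemma}\label{lem:pairs}
Let $U_1,\dots,U_k,V_1,\dots,V_k$ be long gaps that occur in this cyclic
order, not necessarily consecutively. Suppose that each $U_r$ has step $s$
and each $V_r$ has step $-s$. Delete their labels from all words. For each
$a$ and $r$, glue the new side $(a,a+s)$ arising from $U_r$ to the new side
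$(a+s,a)$ arising from $V_r$, and call this edge $e_r(a)$.

If $k$ is even, then each element of $M$ still labels one vertex. If $k$ is
odd, then each labels two vertices, and the edges $e_r(a)$ and $e_{r+1}(a)$
have no common end, for $1\le r<k$.
\end{lemma}

\begin{proof}
We may assume that $k>0$. Fix $a$. The edges from $a$ to the $2k$ gaps
divide the corners at $a$ into $2k$ intervals. Number these by $\mZ_{2k}$,
so that interval $r$ follows $U_r$ and interval $k+r$ follows $V_r$. The
edge $e_r(a)$ attaches the end of interval $r-1$ to the start of interval
$k+r$. The edge $e_r(a-s)$ attaches the end of interval $k+r-1$ to the start
of interval $r$. Hence interval $i$ is always followed by interval $i+k+1$.

If $k$ is even then $\gcd(k+1,2k)=1$, and there is one vertex. If $k$ is odd
then the even intervals form one vertex and the odd intervals form another.
In that case the ends of $e_r(a)$ are determined by the parity of $r$.
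\end{proof}

We refer to this operation as \emph{removing $k$ pairs}. Neither kind of
removal affects the vertices of the other gaps. The labels of the gaps that
remain will form the set $X$, and each of them is still joined to every
element of $M$.

\subsection{Even $m$}

\begin{thm}\label{thm:even}
Let $m$ be even. Suppose that $3\le n\le m$, or that $n=2$ and $4$ divides
$m$. Then $K_{m,n}$ has an $(m,0,c)$-scheme, where $c=1$ if $4$ divides $m$
and $n$ is odd, and $c=0$ otherwise.
\end{thm}

\begin{proof}
Write $m=2h$ and $j=j_0+2k$, where $0\le j_0\le3$ and $k$ is even. Use all
$m$ translations $T_d$ as rows, with $d$ in the order shown below. Under
each order we list its steps, writing $s^a$ for $a$ consecutive steps equal
to $s$.
$$
\begin{array}{c|c|l|c}
j_0 & h & \text{order and steps} & \text{bound on }k\\ \hline
0 & \text{even} & 0,1,\dots,h,\ 2h-1,2h-2,\dots,h+1 & h-2\\
  & & \quad 1^{h},\ h-1,\ (-1)^{h-2},\ h-1 & \\ \hline
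0 & \text{odd} & 0,1,\dots,h+1,\ 2h-1,2h-2,\dots,h+2 & h-3\\
  & & \quad 1^{h+1},\ h-2,\ (-1)^{h-3},\ h-2 & \\ \hline
2 & \text{any} & 0,1,\dots,h-1,\ 2h-1,2h-2,\dots,h & h-2\\
  & & \quad 1^{h-1},\ \mathbf{h},\ (-1)^{h-1},\ \mathbf{h} & \\ \hline
1 & \text{even} & 0,1,\dots,h-2,\ h,\ h-1,\ 2h-1,2h-2,\dots,h+1 & h-2\\
  & & \quad 1^{h-2},\ \ul{2},\ -1,\ \mathbf{h},\ (-1)^{h-2},\ h-1 & \\ \hline
3 & \text{even} & h,\ 0,\ 1,\ h+1,\ 2,3,\dots,h-1,\ 2h-1,2h-2,\dots,h+2 & h-4\\
  & & \quad \mathbf{h},\ 1,\ \mathbf{h},\ h+1,\ 1^{h-3},\ \mathbf{h},\
      (-1)^{h-3},\ \ul{-2} & \\ \hline\hline
3 & \text{odd} & 0,0,1,1,\ 2,3,\dots,h-1,\ h-1,h-2,\dots,2 & h-3\\
  & & \quad \mathbf{0},\ 1,\ \mathbf{0},\ 1^{h-2},\ \mathbf{0},\
      (-1)^{h-3},\ -2 & \\ \hline
1 & \text{odd},\ \ge5 & 0,\ 0,1,\dots,h-3,\ h-1,h-2,h-3, & h-3\\
  & & \qquad h-1,h-2,\ h-4,h-5,\dots,1 & \\
  & & \quad \mathbf{0},\ 1^{h-3},\ 2,\ (-1)^2,\ 2,\ -1,\ -2,\ (-1)^{h-4} &
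\end{array}
$$
In the last two cases we identify $\mZ_m$ with $\mZ_2\times\mZ_h$ and show
only the second coordinate. The first coordinate alternates between $0$ and
$1$. Every element of $\mZ_h$ appears once in an even position and once in
an odd position, so each translation is again used once.

The $j_0$ bold steps have order $2$, so their gaps are short. An underlined
step gives a gap with two vertices. Every other step generates $\mZ_m$. The
bound on $k$ in the last column follows from the hypothesis on $n$. In each
case there are at least that many steps $1$ followed later by as many steps
$-1$. Remove $k$ pairs of these, and remove the bold gaps. By
Lemma~\ref{lem:pairs} we obtain the required scheme.

Only $(m,n)=(6,5)$ is not covered by the table. For it, use the rows
$$450123,\quad 512340,\quad 021435,\quad 103254,\quad 234501,\quad 345012,$$
each written as $\pi(0)\pi(1)\cdots\pi(5)$. They form a Latin square. The
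gap between the second and third rows is short, and the other five are long.
Remove the short gap.
\end{proof}

\subsection{Odd $m$}\label{ss:odd}

When $m$ is odd, no translation has order $2$. We obtain short gaps from the
involutions
$$\rho=(0\ 1)(2\ 3)\cdots(m-3\ \ m-2),\qquad
  \sigma=(1\ 2)(3\ 4)\cdots(m-2\ \ m-1).$$
Thus $\rho$ fixes $-1$ and $\sigma$ fixes $0$. For $i\ne0,-1$ we have
$\{\rho(i),\sigma(i)\}=\{i-1,i+1\}$. So $\rho$ and $\sigma$ can replace the
rows $T_1$ and $T_{-1}$ at the cost of spoiling only faces $0$ and $-1$. A
gap between $T_0$ and either involution is short. A gap between $\rho$ and
$\sigma$ is long, because their transpositions are the edges of a single
spanning path.

\begin{lemma}\label{lem:gaps}
Let $m\ge5$ be odd, let $\tau\in\{\rho,\sigma\}$, and let
$s\in\{\pm2,\pm3\}$. If $m\equiv1\pmod4$, a gap between $\tau$ and $T_s$ is
long. If $m\equiv3\pmod4$ it has two vertices, and faces $0$ and $-1$ meet
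different ones unless $(\tau,s)$ is $(\rho,2)$ or $(\sigma,-2)$.
\end{lemma}

\begin{proof}
Conjugation by $i\mapsto-1-i$ exchanges $\rho$ with $\sigma$, $T_s$ with
$T_{-s}$, and $0$ with $-1$. So we may take $\tau=\rho$. On
$\{0,\dots,m-1\}$, the permutation $i\mapsto\rho(i+s)$ acts as follows.
$$
\begin{array}{r|c|c|l}
s & i\text{ even} & i\text{ odd} & \text{exceptions}\\ \hline
2 & i+3 & i+1 & m-3\mapsto m-1,\ \ m-2\mapsto1,\ \ m-1\mapsto0\\
-2 & i-1 & i-3 & 0\mapsto m-3,\ \ 1\mapsto m-1\\
3 & i+2 & i+4 & m-4\mapsto m-1,\ \ m-3\mapsto1,\ \ m-2\mapsto0,\ \ m-1\mapsto3\\
-3 & i-4 & i-2 & 0\mapsto m-2,\ \ 1\mapsto m-3,\ \ 2\mapsto m-1
\end{array}
$$
For $m\equiv3\pmod4$ the cycles are, respectively,
$$
\begin{array}{ll}
(0,3,4,7,8,\dots,m-3,\ m-1), & (1,2,5,6,\dots,m-2);\\
(0,\ m-3,m-4,m-7,m-8,\dots,4,3), & (m-1,m-2,m-5,m-6,\dots,2,1);\\
(0,2,\dots,m-3,\ 1,5,\dots,m-2), & (3,7,\dots,m-4,\ m-1);\\
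(0,\ m-2,m-4,\dots,1,\ m-3,m-7,\dots,4), & (m-1,m-5,\dots,2).
\end{array}
$$
For $m\equiv1\pmod4$, the residues of $m-1$ and $m-3$ modulo $4$ are
exchanged, as are those of $m-2$ and $m-4$. In each line the two runs of
period $4$ then lead into each other, and there is one cycle.
\end{proof}

\begin{thm}\label{thm:odd}
Let $m$ be odd and $3\le n\le m$. Put $\epsilon=0$ if $m\equiv1\pmod4$, and
$\epsilon=1$ if $m\equiv3\pmod4$. Then $K_{m,n}$ has
\begin{itemize}
\item[(a)] an $(m,0,0)$-scheme if $j\equiv0\pmod4$;
\item[(b)] a ready $(m,3,\epsilon)$-scheme if $j\equiv1\pmod4$;
\item[(c)] a ready $(m,2,0)$-scheme if $j\equiv2\pmod4$;
\item[(d)] a ready $(m,1,\epsilon)$-scheme if $j\equiv3\pmod4$.
\end{itemize}
\end{thm}

\begin{proof}
We have $N=2m-j$, so the congruence $e\equiv N-2\pmod4$ holds in (b), (c)
and (d). In each construction, every face other than $0$ and $-1$ contains
every label once, and our repairs do not change its word. Inside words we
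write $\mo$ and $\mt$ for $-1$ and $-2$. Let $\Lambda$ denote the sequence
of rows
$$T_2,T_4,\dots,T_{m-3},\ T_{m-2},T_{m-4},\dots,T_3.$$
It has $(m-5)/2$ steps $2$, then one step $1$, and then $(m-5)/2$ steps
$-2$. All pairs that we remove have steps $2$ and $-2$.

\medskip\noindent
(a) Use the rows $T_0,T_2,\dots,T_{m-1},T_{m-2},T_{m-4},\dots,T_1$. All gaps
are long. Remove $j/2$ pairs; this number is even and at most $(m-3)/2$.

\medskip\noindent
(b) Here $n\ge4$. Use the rows $\sigma,\rho,T_0,\Lambda$. Remove
$(j-1)/2\le(m-5)/2$ pairs from $\Lambda$, and remove the short gap. Let $x$,
$y$ and $z$ label the gaps before $\sigma$, after $\sigma$, and after $T_0$.
By Lemma~\ref{lem:gaps} there are $1+\epsilon$ vertices labeled $x$. Every
other label has one vertex. Faces $0$ and $-1$ are
\begin{equation}\label{eq:one}
(x,0,y,1,0,z,A)\qquad\text{and}\qquad(x,\mt,y,\mo,z,B).
\end{equation}
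Here $A$ contains each of $2,\dots,m-2$ once, $B$ contains each of
$1,\dots,m-3$ once, and both contain each undisplayed label of $X$ once.
Join the corner $x$ of face $0$ to the corner $\mo$ of face $-1$. This gives
$$(x,\ul{\mo},z,B,x,\mt,y,\mo,x,0,\ul{y},1,0,z,A).$$
Joining the underlined corners gives
$$(x,\mo,y,1,0,z,A)\qquad\text{and}\qquad(x,\mt,y,\mo,x,0,y,\mo,z,B).$$
The first word contains every label once. The second contains every label
and repeats $x$, $y$ and $\mo$. Each repeated pair encloses exactly one
unrepeated label, so the scheme is ready.

\medskip\noindent
(c) Use the rows $\rho,T_0,\sigma,\Lambda$. Remove $(j-2)/2\le(m-5)/2$ pairs
and both short gaps. Let $x$ label the gap before $\rho$, and let $z$ label
the gap after $\sigma$. Faces $0$ and $-1$ are
$$(x,1,0,z,A)\qquad\text{and}\qquad(x,\mo,\mt,z,B),$$
with $A$ and $B$ as in (b). Note that $B$ begins with $1$.

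If $\epsilon=0$ then every label has one vertex. Join the displayed corners
$1$ and $\mo$ to get $(x,1,\ul{\mo},\mt,z,B,x,\mo,1,\ul{0},z,A)$. Then join
the underlined corners to get
$$(x,1,\mo,0,z,A)\qquad\text{and}\qquad(x,\mo,1,0,\mo,\mt,z,B).$$
In the second word, the two occurrences of $\mo$ enclose the one unrepeated
label $0$. The two occurrences of $1$ enclose the three unrepeated labels
$0$, $\mt$ and $z$.

If $\epsilon=1$ then $x$ and $z$ each label two vertices, and by
Lemma~\ref{lem:gaps} the two faces meet different ones. Identify the two
vertices $x$, and then the two vertices $z$, at the displayed corners. Every
label now has one vertex, and the faces are $(x,\mo,\mt,z,A)$ and
$(x,1,0,z,B)$. Join the displayed corners $\mo$ and $1$ to get
$(x,\mo,1,\ul{0},z,B,x,1,\mo,\mt,\ul{z},A)$. Then join the underlined
corners to get
$$(x,\mo,1,0,z,A)\qquad\text{and}\qquad(x,1,\mo,\mt,z,0,z,B).$$
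In the second word, the two occurrences of $z$ enclose only $0$. The two
occurrences of $1$ enclose the three unrepeated labels $\mo$, $\mt$ and $0$.
So in both cases we have a ready $(m,2,0)$-scheme.

\medskip\noindent
(d) Here $n$ is even. Suppose first that $n\ge6$ or $m=7$. Let $R$ be the
sequence $T_3\sigma,T_3,T_3\rho$ if $\epsilon=0$, and its reverse if
$\epsilon=1$, where $T_3\tau$ means $i\mapsto\tau(i)+3$. Use the rows
$$\sigma,\ \rho,\ T_0,\ R,\ T_5,T_7,\dots,T_{m-4},\
  T_{m-3},T_{m-5},\dots,T_6,\ T_{m-2}.$$
For $m=7$ the only row after $R$ is $T_5=T_{m-2}$, and $j=3$. For $m\ge9$
the gaps between the rows after $R$ have steps $2$, $1$, $-2$ and $-8$, so
they are long. Each of the steps $2$ and $-2$ occurs $(m-9)/2\ge(j-3)/2$
times in this list. Remove $(j-3)/2$ pairs and the three short gaps.

Let $x$, $y$ and $z$ label the gaps before $\sigma$, after $\sigma$ and after
$T_0$, and let $w$ label the gap after $R$. By Lemma~\ref{lem:gaps}, each of
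$x$, $z$ and $w$ labels $1+\epsilon$ vertices. Now $A$ denotes a string
containing $5,\dots,m-2$, and $B$ a string containing $4,\dots,m-3$, each
together with the undisplayed labels of $X$.

If $\epsilon=0$, faces $0$ and $-1$ are $(x,0,y,1,0,z,3,4,w,A)$ and
$(x,\mt,y,\mo,z,1,2,w,B)$. Join $y$ in the first to $\mo$ in the second,
giving
$$(x,0,y,\mo,z,1,\ul{2},w,B,x,\mt,y,\mo,y,1,0,z,\ul{3},4,w,A).$$
Joining the underlined corners gives
$$(x,0,y,\mo,z,1,2,3,4,w,A)\qquad\text{and}\qquad
  (x,\mt,y,\mo,y,1,0,z,3,2,w,B).$$

If $\epsilon=1$, faces $0$ and $-1$ are $(x,0,y,1,0,z,4,3,w,A)$ and
$(x,\mt,y,\mo,z,2,1,w,B)$. By Lemma~\ref{lem:gaps} they meet different
vertices $z$ and different vertices $w$. Identify both pairs of vertices at
these corners, which exchanges the strings $4,3$ and $2,1$. Join $y$ in the
first face to $\mo$ in the second, giving
$$(x,0,y,\mo,z,4,\ul{3},w,B,x,\mt,y,\mo,y,1,0,z,\ul{2},1,w,A).$$
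Joining the underlined corners gives
$$(x,0,y,\mo,z,4,3,2,1,w,A)\qquad\text{and}\qquad
  (x,\mt,y,\mo,y,1,0,z,2,3,w,B).$$
In both cases each word contains all labels, the only repetition is
$y,\mo,y$, and only $x$ can label two vertices. So we have a ready
$(m,1,\epsilon)$-scheme.

\smallskip
There remains the case $n=4$, where $m\equiv3\pmod4$ and $m\ge11$. Use the
rows of (b). Remove the short gap and all $k=(m-5)/2$ pairs of $\Lambda$.
Faces $0$ and $-1$ are again as in \eqref{eq:one}. However, $k\ge3$ is now
odd, so every element of $M$ labels two vertices.

Put $b=k+1$ and $r=b/2$, so that $m=2b+3$. For $1\le t\le(m-1)/2$, switch the
edges $e_r(b+4t-2)$ and $e_{r+1}(b+4t-2)$. The pairs $\{b+4t-2,\,b+4t\}$
partition $\mZ_m\setminus\{b\}$. By Lemma~\ref{lem:pairs}, $b$ is now the
only element of $M$ that labels two vertices.

The gaps $U_r$, $V_r$ and $V_{r+1}$ run from $T_b$ to $T_{b+2}$, from
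$T_{b+3}$ to $T_{b+1}$, and from $T_{b+1}$ to $T_{b-1}$. The edge $e_r(b)$ was
not switched, so the side $(b,b+2)$ of face $0$ is glued to the side
$(b+2,b)$ of face $-1$. The switch with $t=(m+1)/4$ glued the side
$(b-1,b+1)$ of face $-1$ to the side $(b+1,b-1)$ of face $0$. Replace these
two edges by edges $\{b,b+1\}$ and $\{b-1,b+2\}$, using the same four
positions in the rotations. This exchanges the part of $A$ strictly between
$b$ and $b-1$ with the part of $B$ strictly between $b-1$ and $b$. The first
part contains $b+1,\dots,m-2$, the second contains $b+1,\dots,m-3$, and each
contains the fourth label of $X$. So the new strings $A'$ and $B'$ have the
same contents as $A$ and $B$, except that $\mt$ has moved to $B'$.

By Lemma~\ref{lem:gaps} the two faces meet different vertices $x$. Identify
them to get the face $(x,0,\ul{y},1,0,z,A',x,\mt,y,\ul{\mo},z,B')$. Joining
the underlined corners gives
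$$(x,0,y,\mo,z,B')\qquad\text{and}\qquad(x,\mt,y,\mo,y,1,0,z,A').$$
This is a ready $(m,1,1)$-scheme.
\end{proof}

The schemes in Theorem~\ref{thm:odd} satisfy $e+2c\le3$, except in (b) when
$\epsilon=1$. That case needs different rows.

\begin{prop}\label{prop:last}
If $m\equiv3\pmod4$, $n\equiv2\pmod4$ and $6\le n<m$, then $K_{m,n}$ has an
$(m,1,0)$-scheme.
\end{prop}

\begin{proof}
Define permutations $\alpha$, $\beta$ and $\gamma$ of $\mZ_m$ by the
following displacements, where $1\le t\le(m-3)/4$.
$$
\begin{array}{c|ccc|cccc}
i & 0&1&2 & 4t-1&4t&4t+1&4t+2\\ \hline
\alpha(i)-i & 3&0&0 & 2&0&2&0\\
\beta(i)-i  & 2&2&2 & 3&3&0&2\\
\gamma(i)-i & 0&3&3 & 0&2&3&3
\end{array}
$$
Each column contains $0$, $2$ and $3$. Hence the rows
$$T_1,\ \alpha,\ \beta,\ \gamma,\ T_4,T_6,\dots,T_{m-1},\
  T_{m-2},T_{m-4},\dots,T_5$$
form a Latin square. The gaps between translations have steps $\pm2$, $-1$
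and $-4$, so they are long. The gaps after $\alpha$, $\beta$ and $\gamma$ are
long as well, because
\begin{align*}
\alpha^{-1}\beta&=(1,0,2,\ \ 4,5,3,6,\ \ 8,9,7,10,\ \dots,\ m-3,m-2,m-4,m-1),\\
\gamma^{-1}\beta&=(0,\ \ m-1,m-2,m-5,m-6,\dots,2,1,\ \ 3,4,7,8,\dots,m-4,m-3),\\
T_4^{-1}\gamma&=(0,\ \ m-4,m-8,\dots,3,\ \
   \text{all other elements in decreasing order}).
\end{align*}
Remove $(j-1)/2$ pairs; this number is even and at most $(m-7)/2$. The gap
after $T_1$ has one vertex of degree $3$, and its other vertices have degree
$2$. Suppress the latter, and contract the vertex of degree $3$ into one of
its neighbors. The contraction adds one extra occurrence of that neighbor to
one word.
\end{proof}

\section{Proof of White's conjecture}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every triple with $l\ge m\ge n\ge1$ is good.

Suppose that $n\ge3$. If $m$ is even, use Theorem~\ref{thm:even} and
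Proposition~\ref{prop:up}. If $m$ is odd and $4$ divides $m-n$, use
Theorem~\ref{thm:odd}(a) and Proposition~\ref{prop:up}. In the other cases,
Theorem~\ref{thm:odd} and Corollary~\ref{cor:ready} give an
$(m+1,0,c)$-scheme with $c\le1$, and $c=1$ only if $N$ is odd. So
Proposition~\ref{prop:up} covers all $l\ge m+1$. For $l=m$, apply
Lemma~\ref{lem:scheme} to the scheme from Theorem~\ref{thm:odd} or
Proposition~\ref{prop:last}.

Suppose that $n=2$. If $4$ divides $m$, again use Theorem~\ref{thm:even} and
Proposition~\ref{prop:up}. Otherwise we start from anchored embeddings of
genus $f(l,m+2)$ for
$$(l,m)=(2,2),\ (3,3),\ (6,3),\ (5,5),\ (6,5).$$
The first is the octahedron. The second comes from the triangulation of the
torus by $K_{3,3,3}$ in Theorem~\ref{thm:odd}(a), by deleting a vertex of
$X$. The other three are in the appendix. By Lemma~\ref{lem:plus4}, the
triple $(l,m,2)$ is good for
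$$
\begin{array}{ll}
l=m & \text{if } m\equiv2\pmod4,\\
l=m\text{ and }l=m+1 & \text{if } m\equiv1\pmod4,\\
l=m\text{ and }l=m+3 & \text{if } m\equiv3\pmod4.
\end{array}
$$
In each line the last value of $l$ is $2$ modulo $4$. For that value
$\delta(l)=0$, so Lemma~\ref{lem:plain} covers all larger values. When
$m\equiv3\pmod4$ we have $\delta(m)=\delta(3)=1$ and $\delta(4)=2$, so the
same lemma also covers $l=m+1$ and $l=m+2$.

Suppose finally that $n=1$. The graph $K_{l,1,1}$ is planar. By
Lemma~\ref{lem:plus4} it is enough to treat $2\le m\le5$.
\begin{itemize}
\item For $m=2$, the graph $K_{2,2,1}$ is planar and $\delta(2)=0$. Apply
Lemma~\ref{lem:plain}.
\item For $m=3$, the quadrilaterals $(i,i+1,i+4,i+3)$, $i\in\mZ_8$, embed
$K_{4,4}$ in the torus. Vertex $0$ can be joined to $2$, $4$ and $6$ by
diagonals. So $K_{4,3,1}$ and its subgraph $K_{3,3,1}$ are toroidal. Since
$\delta(4)=0$, Lemma~\ref{lem:plain} covers $l\ge4$.
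\item For $m=4$, take the book on a $4$-cycle. Subdivide one edge of $E_0$
between $D_0$ and $D_1$, and subdivide the other edge of $E_0$ between $D_2$
and $D_3$. Give both new vertices the label in $X$. This is a
$(4,0,1)$-scheme, and Proposition~\ref{prop:up} applies.
\item For $m=5$, the triple $(5,5,1)$ is good by Theorem~\ref{thm:mm1}, and
$\delta(5)=0$. Apply Lemma~\ref{lem:plain}.\qedhere
\end{itemize}
\end{proof}

For Corollary~\ref{cor:join}, let the parts of $G$ have sizes $m\ge n$, and
note that $K_{l,N}\subseteq\overline{K_l}+G\subseteq K_{l,m,n}$.
Corollary~\ref{cor:outer} restates the case $n=1$, because $K_{l,m,1}$ embeds
in a surface exactly when $K_{l,m}$ embeds there with a face incident with
every vertex.

\section{Conclusion}\label{sec:concl}

Two comments may be useful.

\smallskip\noindent
(1) By \cite{ESZ}, the nonorientable genus of $K_{l,m,n}$ is
$\lceil(l-2)(m+n-2)/2\rceil$ except for $K_{3,3,3}$, $K_{4,4,1}$ and
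$K_{4,4,3}$. Theorem~\ref{thm:main} shows that the orientable formula has no
exceptions. Both genera are now determined for every complete tripartite
graph.

\smallskip\noindent
(2) The proofs of Lemma~\ref{lem:split} and Proposition~\ref{prop:up} never
lose an adjacency between two labels. They therefore apply to
$\overline{K_l}+G$ for an arbitrary graph $G$, provided the third condition
on a scheme refers to the edges of $G$. The construction of the starting
schemes is what depends on $G$ being bipartite. It would be interesting to
find $(N-1,0,c)$-schemes with $c\le1$ for $G=K_N$ and all large $N$, since
they would extend the results of \cite{ES} on $\overline{K_l}+K_N$.

\appendix
\section{Appendix: Small cases}\label{sec:small}

In each scheme below $X=\{x,y\}$. A side $ab$ is glued to the side $ba$, and
we specify the pairing wherever there is a choice. If $c=0$ and some face of
length $N$ contains the string $x\,a\,y$ or $y\,a\,x$, then the embedding
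given by Lemma~\ref{lem:scheme} is anchored.

\subsection{The embedding $\Gamma$}\label{ss:66}

The following words form a $(6,0,0)$-scheme for $K_{6,2}$:
$$
\begin{array}{lll}
(0\,x\,3\,y\,1\,2\,4\,5), & (1\,x\,4\,y\,2\,0\,5\,3), & (2\,x\,5\,y\,0\,1\,3\,4),\\
(3\,x\,2\,y\,5\,1\,0\,4), & (4\,x\,0\,y\,3\,2\,1\,5), & (5\,x\,1\,y\,4\,0\,2\,3).
\end{array}
$$
The rotations at $x$, $y$, $0$ and $3$ are $(0\,3\,2\,5\,1\,4)$,
$(3\,1\,4\,2\,5\,0)$, $(5\,x\,y\,1\,4\,2)$ and $(x\,y\,2\,5\,1\,4)$. The
others follow from the symmetry $(0\,1\,2)(3\,4\,5)$. We obtain an embedding
of $K_{6,6,2}$ in $S_6$. Deleting $x$ and $y$ leaves $K_{6,6}$ with two faces
bounded by Hamilton cycles. Every word contains a string $x\,a\,y$, so these
two cycles share a perfect matching.

\subsection{The case $m=3$}

Take the words
$$W_1=(x\,2\,y\,1\,0),\quad W_2=(x\,2\,y\,0\,1),\quad
  W_3=(y\,2\,x\,0\,1),\quad W_4=(y\,2\,x\,1\,0).$$
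Along the path $x\,2\,y$, glue $W_1$ to $W_4$ and $W_2$ to $W_3$. Along the
edge $01$, glue $W_1$ to $W_2$ and $W_3$ to $W_4$. The label $2$ has two
vertices and every other label has one, so this is a $(4,0,1)$-scheme for
$K_{3,2}$. Proposition~\ref{prop:up} gives a $(6,0,0)$-scheme that retains
three of these words. Hence $K_{6,3,2}$ has an anchored embedding in $S_3$.

\subsection{The case $m=5$}

Take the words
$$
\begin{array}{lll}
W_1=(0\,x\,1\,3\,2\,y\,4), & W_2=(1\,x\,2\,0\,4\,y\,3), &
W_3=(2\,x\,3\,1\,y\,0\,4\,1),\\
W_4=(3\,x\,4\,0\,y\,2\,1), & W_5=(4\,x\,0\,2\,3\,y\,1). &
\end{array}
$$
Along each of the edges $13$ and $04$, glue $W_1$ to $W_3$ and $W_2$ to $W_4$.
Each label has one vertex. Indeed, the faces around the vertices, listed by
subscript, are
$$
\begin{array}{llll}
0:\ 1\,5\,2\,4\,3, & 1:\ 1\,3\,5\,3\,4\,2, & 2:\ 1\,4\,3\,2\,5, &
3:\ 1\,5\,2\,4\,3,\\
4:\ 1\,3\,5\,4\,2, & x:\ 1\,2\,3\,4\,5, & y:\ 1\,2\,5\,3\,4. &
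\end{array}
$$
This is a ready $(5,1,0)$-scheme for $K_{5,2}$.

In the resulting embedding of $K_{5,5,2}$ in $S_4$, let the vertex $v$ placed
in $W_3$ be joined to the last corner labeled $1$. Then $v$, $3$ and $y$ lie
on a common face. Redrawing the edge $3y$ there makes the embedding anchored
at the edge $3v$.

Corollary~\ref{cor:ready} replaces $W_3$ by $(2\,x\,0\,4\,3\,1\,y)$ and
$(x\,3\,4\,1\,2\,y\,0)$. The first of these contains the string $y\,2\,x$, so
$K_{6,5,2}$ has an anchored embedding in $S_5$.

\begin{thebibliography}{99}

\bibitem{Bo} A. Bouchet, Orientable and nonorientable genus of the complete
bipartite graph, \emph{J. Combin. Theory Ser. B} 24 (1978), 24--33.

\bibitem{Cr} D. L. Craft, On the genus of joins and compositions of graphs,
\emph{Discrete Math.} 178 (1998), 25--50.

\bibitem{ES} M. N. Ellingham and D. C. Stephens, The orientable genus of some
joins of complete graphs with large edgeless graphs, \emph{Discrete Math.}
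309 (2009), 1190--1198.

\bibitem{ESZ} M. N. Ellingham, C. Stephens and X. Zha, The nonorientable
genus of complete tripartite graphs, \emph{J. Combin. Theory Ser. B} 96
(2006), 529--559.

\bibitem{GT} J. L. Gross and T. W. Tucker, \emph{Topological Graph Theory},
Wiley, 1987.

\bibitem{KSZ} K. Kawarabayashi, C. Stephens and X. Zha, Orientable and
nonorientable genera for some complete tripartite graphs, \emph{SIAM J.
Discrete Math.} 18 (2004), 479--487.

\bibitem{Ku} V. Kurauskas, On the genus of the complete tripartite graph
$K_{n,n,1}$, \emph{Discrete Math.} 340 (2017), 508--515; arXiv:1612.07888.

\bibitem{LLC} W. Liu, S. Lawrencenko, B. Chen, M. N. Ellingham,
N. Hartsfield, H. Yang, D. Ye and X. Zha, Quadrangular embeddings of complete
graphs and the Even Map Color Theorem, \emph{J. Combin. Theory Ser. B} 139
(2019), 1--26; arXiv:1606.00948.

\bibitem{LC} S. Lv and Y. Chen, Constructing a minimum genus embedding of the
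complete tripartite graph $K_{n,n,1}$ for odd $n$, \emph{Discrete Math.} 342
(2019), 3017--3024.

\bibitem{PM} J. A. Pulgam and P. Malavadkar, The orientable genus of
generalized corona graphs, arXiv:2611.32318 (2026).

\bibitem{Ri65} G. Ringel, Das Geschlecht des vollst\"andigen paaren Graphen,
\emph{Abh. Math. Sem. Univ. Hamburg} 28 (1965), 139--150.

\bibitem{Ri74} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem{RY} G. Ringel and J. W. T. Youngs, Das Geschlecht des symmetrischen
vollst\"andigen dreif\"arbbaren Graphen, \emph{Comment. Math. Helv.} 45
(1970), 152--158.

\bibitem{SW} S. Stahl and A. T. White, Genus embeddings for some complete
tripartite graphs, \emph{Discrete Math.} 14 (1976), 279--296.

\bibitem{WhT} A. T. White, \emph{The genus of Cartesian products of graphs},
Ph.D. thesis, Michigan State University, 1969.

\bibitem{Wh69} A. T. White, The genus of the complete tripartite graph
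$K_{mn,n,n}$, \emph{J. Combin. Theory} 7 (1969), 283--285.

\end{thebibliography}
\end{document}
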